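\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\boldsymbol\ell}
\DeclareMathOperator{\supp}{supp}

\title{\bf\Large Sharp product bounds for cross-intersecting families\\ in direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

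\begin{abstract}
Let $X_1,\ldots,X_m$ be disjoint sets of sizes $n_1,\ldots,n_m$, and let $\Omega(\bk)$ consist of the sets with exactly $k_i$ elements in $X_i$ for every $i$. Suppose that $1\le k_i,\ell_i\le n_i/2$. We prove that if $\A\subseteq\Omega(\bk)$ and $\B\subseteq\Omega(\bl)$ are cross-intersecting, then the product of their densities is at most $\max_i k_i\ell_i/n_i^2$, and we find all extremal pairs. This is a common generalization of Frankl's Erd\H{o}s--Ko--Rado theorem for direct products, the Matsumoto--Tokushige theorem, and the inequality of Wu and Feng for biased measures.

We also prove the corresponding sharp bound for $r$-cross-intersecting families, for every $r\ge3$ and arbitrary uniformities up to $n_i/2$. Here the only extremal configurations are stars with a common centre. Both results follow from a local-to-global principle: an explicit planar region that contains all pairs of conditional marginals of two measures also contains the measures of every cross-intersecting pair.
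\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ denote the family of $k$-element subsets of a set $X$. Families $\A_1,\ldots,\A_r$ are \textit{$r$-cross-intersecting} if $A_1\cap\cdots\cap A_r\ne\emptyset$ whenever $A_j\in\A_j$ for all $j$. When $r=2$ we say \textit{cross-intersecting}, and a family is \textit{intersecting} if it is cross-intersecting with itself.

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting subfamily of $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members when $n\ge2k$. Extending work of Pyber \cite{Pyber}, Matsumoto and Tokushige \cite{MT} proved that cross-intersecting families $\A\subseteq\binom{[n]}k$ and $\B\subseteq\binom{[n]}\ell$ with $k,\ell\le n/2$ satisfy
\[
 |\A|\,|\B|\le\binom{n-1}{k-1}\binom{n-1}{\ell-1}.
\]
The analogous bound for $r$ families with uniformities at most $(r-1)n/r$ is due to Frankl and Tokushige \cite{FT} for equal uniformities and to Chang, Liu and Liu \cite{CLL} in general.

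This paper concerns the multi-part form of these theorems. Fix a partition $X=X_1\cup\cdots\cup X_m$ with $|X_i|=n_i$. For $\bk=(k_1,\ldots,k_m)$, the associated \textit{direct product} is
\[
 \Omega(\bk)=\{A\subseteq X:|A\cap X_i|=k_i\text{ for every }i\in[m]\}.
\]
Let $\mu_{\bk}$ be the uniform probability measure on $\Omega(\bk)$. For $e\in X_i$, the \textit{star}
\[
 \St_e(\bk)=\{A\in\Omega(\bk):e\in A\}
\]
has measure $k_i/n_i$. Frankl \cite{Frankl} proved that if $k_i\le n_i/2$ for all $i$, then every intersecting family $\A\subseteq\Omega(\bk)$ satisfies
\[
 \mu_{\bk}(\A)\le\max_{i\in[m]}\frac{k_i}{n_i}.
\]
Zhang \cite{Zhang} extended this to independent sets in direct products of vertex-transitive graphs. Non-trivial intersecting families in direct products were studied by Kwan, Sudakov and Vieira \cite{KSV}, and recently by Yao, Cao and Wang \cite{YCW} and by Wang, Wu and Zhang \cite{WWZ}. For cross-intersecting families in direct products, Kong, Xi and Ge \cite{KXG} obtained sharp bounds on the \emph{sum} of the sizes. We consider the product.

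\begin{problem}\label{prob:main}
Let $r\ge2$, and let $\bk_j=(k_{j1},\ldots,k_{jm})$ satisfy $1\le k_{ji}\le n_i/2$ for all $j\in[r]$ and $i\in[m]$. Determine the maximum of $|\A_1|\cdots|\A_r|$ over all $r$-cross-intersecting families $\A_j\subseteq\Omega(\bk_j)$, and find the extremal families.
\end{problem}

We have not seen Problem~\ref{prob:main} recorded as a formal conjecture, but to our knowledge it has been solved only in special cases. When $r=2$ and the two uniformity vectors agree, the maximum follows from the singular-value form of Hoffman's bound; see \cite[Section~1]{STT} for this bound, and \cite{Moon,PT} for sequences, where all uniformities equal one. For unequal uniformities Hoffman's bound is not sharp even with a single part. A further difficulty with several parts is that the largest stars of $\Omega(\bk)$ and $\Omega(\bl)$ may have their centres in different parts.

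The latter difficulty also occurs for biased measures $\mu_{\mathbf p},\mu_{\mathbf q}$ on $2^{[m]}$, under which the elements are chosen independently. Suda, Tanaka and Tokushige \cite{STT} conjectured that cross-intersecting families satisfy
\begin{equation}\label{eq:biased}
 \mu_{\mathbf p}(\A)\mu_{\mathbf q}(\B)\le\max_{i\in[m]}p_iq_i .
\end{equation}
They proved this when all probabilities are at most $1/3$, and Wu and Feng \cite{WF} proved it when all are at most $1/2$. Both proofs rely on the independence of the elements.

We solve Problem~\ref{prob:main} completely. The first theorem treats two families.

\begin{theorem}\label{thm:two}
Let $1\le k_i,\ell_i\le n_i/2$ for all $i\in[m]$, and put
\[
 d=\max_{i\in[m]}\frac{k_i\ell_i}{n_i^2},\qquad
 I=\Bigl\{i\in[m]:\frac{k_i\ell_i}{n_i^2}=d\Bigr\},\qquad
 X_I=\bigcup_{i\in I}X_i .
\]
If $\A\subseteq\Omega(\bk)$ and $\B\subseteq\Omega(\bl)$ are cross-intersecting, then
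\[
 \mu_{\bk}(\A)\,\mu_{\bl}(\B)\le d.
\]
The extremal pairs are the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $d<1/4$, they are the pairs $\A=\St_e(\bk)$, $\B=\St_e(\bl)$ with $e\in X_I$.
\item For $d=1/4$, they are the pairs
\[
 \A=\{A\in\Omega(\bk):A\cap X_I\in\mathcal H\},\qquad
 \B=\{B\in\Omega(\bl):X_I\setminus B\notin\mathcal H\},
\]
where $\mathcal H$ consists of exactly half of the sets $H\subseteq X_I$ with $|H\cap X_i|=n_i/2$ for all $i\in I$.
\end{enumerate}
\end{theorem}

For three or more families there is no exceptional case.

\begin{theorem}\label{thm:many}
Let $r\ge3$, and let $1\le k_{ji}\le n_i/2$ for all $j\in[r]$ and $i\in[m]$. If $\A_j\subseteq\Omega(\bk_j)$, $j\in[r]$, are $r$-cross-intersecting, then
\[
 \prod_{j=1}^r\mu_{\bk_j}(\A_j)\le\max_{i\in[m]}\prod_{j=1}^r\frac{k_{ji}}{n_i}.
\]
Equality holds if and only if $\A_j=\St_e(\bk_j)$ for all $j$, where $e$ lies in a part attaining the maximum.
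\end{theorem}

\begin{remark}
The case $m=1$ of Theorem~\ref{thm:two} is the Matsumoto--Tokushige theorem, and the case $\A=\B$ is Frankl's theorem. To recover \eqref{eq:biased} for rational $p_i,q_i\in(0,1/2]$, write $p_i=k_i/n_i$ and $q_i=\ell_i/n_i$, mark one element in each part, and take families that depend only on the marked elements. The general case follows by continuity. None of these three results is used below.
\end{remark}

Our proofs expose one element at a time, placing it in a member of one family and excluding it from a member of the other. We bound two quantities along the way: the product of the two measures and the product of their odds. The technique of combining these two bounds in an inequality for sections is due to Wu and Feng \cite[Lemmas~2.6 and~2.8]{WF}, whose inequality requires both marginals to be at most $1/2$. In a direct product, conditioning can push a marginal above $1/2$, and even up to $1$. We therefore prove a stronger inequality, in which the marginals range over the same region $\R_d$ as the measures of the families. This gives a general criterion, Proposition~\ref{prop:criterion}, which needs neither independence nor shifting. The element to be exposed is chosen by an averaging argument of the kind used by Feder and Mihail \cite{FM}.

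Sections~\ref{sec:two} and~\ref{sec:many} contain the proofs of Theorems~\ref{thm:two} and~\ref{thm:many}, respectively. Section~\ref{sec:final} discusses uniformities above $n_i/2$ and poses a problem.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Except in Subsection~\ref{sec:boundary}, we assume that $0<d<1/4$. We write $\bar z=1-z$ and
\[
 K=\frac{1-2d}{2d}>1,\qquad h(z)=\frac{\bar z}{\bar z+Kz}\quad(0\le z\le1).
\]
Note that $(K+1)d=1/2$.

\subsection{The region $\R_d$}

Define
\[
 \R_d=\bigl\{(a,b)\in[0,1]^2: ab\le d\ \text{ and }\ Kab\le\bar a\bar b\bigr\}.
\]
We call the two conditions the \textit{product inequality} and the \textit{odds inequality}. The odds inequality is equivalent to $b\le h(a)$, to $a\le h(b)$, and to
\begin{equation}\label{eq:odds}
 ab\le2d\,(ab+\bar a\bar b)=d\bigl(1+(1-2a)(1-2b)\bigr).
\end{equation}

\begin{lemma}\label{lem:region}
Let $a,b\in[0,1]$.
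\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The region $\R_d$ is symmetric and is closed under decreasing either coordinate. Also, $\R_{d'}\subseteq\R_d$ for $0<d'\le d$.
\item The odds inequality implies $a+b\le1$.
\item If $a,b\le1/2$, then the product inequality implies the odds inequality. If $\max\{a,b\}\ge1/2$, then the odds inequality implies the product inequality.
\item If $(a,b)\in\R_d$ and $ab=d$, then $a,b\in[2d,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and \eqref{eq:odds}. Since $K>1$, the odds inequality gives $ab\le\bar a\bar b$, which is (b). Part (c) follows from \eqref{eq:odds}: the number $(1-2a)(1-2b)$ is nonnegative in the first case, and nonpositive in the second by (b). In (d), inequality \eqref{eq:odds} gives $(1-2a)(1-2b)\ge0$. Together with (b), this yields $a,b\le1/2$, and then $ab=d$ yields $a,b\ge2d$.
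\end{proof}

\subsection{A two-section inequality on the whole region}

We begin with the estimate that handles marginals above $1/2$.

\begin{lemma}\label{lem:key}
Let $(x,u),(y,v)\in\R_d$ with $x\le y$ and $v\le u$, and let $0<P\le1$. Then
\begin{equation}\label{eq:key}
 yu+Kxv-\frac12\le P(d-xu)+\frac KP(d-yv).
\end{equation}
If equality holds, then either $xv=d$ or $(x,y,u,v)=(0,1,1,0)$.
\end{lemma}

\begin{proof}
Denote the left-hand side of \eqref{eq:key} by $E$.

\textbf{Case 1: $\min\{y,u\}\le1/2$.} The right-hand side is nonnegative, so it is enough to show that $E\le0$. The hypotheses and $E$ are invariant under exchanging $(x,y)$ with $(v,u)$, so we may assume that $y\le1/2$. If $x=0$, then $E=yu-1/2\le0$. If $x>0$, then $v\le d/y$ gives $E\le g(y)$, where
\[
 g(z)=zu+\frac{Kdx}{z}-\frac12 .
\]
The function $g$ is convex on $[x,1/2]$, and $g(x)=xu-d\le0$. Since $u\le h(x)$ and $x\le1/2$,
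\[
 \bar u\ge\frac{Kx}{1+(K-1)x}\ge\frac{2Kx}{K+1}=4Kdx .
\]
Hence $g(1/2)=2Kdx-\bar u/2\le0$, and so $E\le0$.

Equality in \eqref{eq:key} now requires $xu=yv=d$ and $E=0$. By Lemma~\ref{lem:region}(d), we then have $xv\ge4d^2$. Moreover, $yu=d^2/(xv)$, so
\[
 E=(d-xv)\Bigl(\frac d{xv}-K\Bigr).
\]
As $d/(xv)\le1/(4d)<K$, it follows that $xv=d$.

\textbf{Case 2: $y,u>1/2$.} We have $x\le h(u)$ and $v\le h(y)$. Increasing $x$ or $v$ does not decrease the left-hand side of \eqref{eq:key} and does not increase the right-hand side. Thus it suffices to prove \eqref{eq:key} for $x=h(u)$ and $v=h(y)$, and to show that equality then forces $y=u=1$. Indeed, since $h(1)=0$, the original values of $x$ and $v$ are zero in that case.

Put
\[
 c=1-4d,\qquad U=2u-1,\qquad Y=2y-1,\qquad \psi(z)=\frac{z+c}{1+cz}.
\]
Then $0<c<1$, $\,0<U,Y\le1$ and $K=(1+c)/(1-c)$. Substitution gives
\[
 x=\frac{(1-c)(1-U)}{2(1+cU)},\qquad v=\frac{(1-c)(1-Y)}{2(1+cY)},
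\]
so $1-2x=\psi(U)$ and $1-2v=\psi(Y)$. The pairs $(x,u)$ and $(y,v)$ satisfy \eqref{eq:odds} with equality. Therefore
\[
 4(d-xu)=(1-c)U\psi(U),\qquad 4K(d-yv)=(1+c)Y\psi(Y).
\]
On the other side,
\begin{align*}
 4E&=(1+U)(1+Y)-2+\frac{(1-c^2)(1-U)(1-Y)}{(1+cU)(1+cY)}\\
 &\le(1+U)(1+Y)-2+(1-U)(1-Y)=2UY.
\end{align*}
Let $\rho=Y/(PU)$. We use $\psi(U)\ge U$ and divide by $UY$. It then remains to show that
\begin{equation}\label{eq:rho}
 \frac{1-c}{\rho}+(1+c)\rho\,\frac{\psi(Y)}Y\ge2 .
\end{equation}
The function $\psi(z)/z=(1+c/z)/(1+cz)$ is strictly decreasing and equals $1$ at $z=1$. Also, $Y\le\min\{1,\rho\}$ because $PU\le1$. If $\rho<1$, the left-hand side of \eqref{eq:rho} is at least
\[
 \frac{1-c}\rho+(1+c)\psi(\rho)=2+\frac{(1-c)(1-\rho)^2}{\rho(1+c\rho)}>2 .
\]
If $\rho\ge1$, it is at least
\[
 \Bigl(\rho+\frac1\rho\Bigr)+c\Bigl(\rho-\frac1\rho\Bigr)\ge2 .
\]
Equality in \eqref{eq:rho} requires $\rho=Y=1$. Then $PU=1$, so $U=1$, and hence $y=u=1$.
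\end{proof}

For $p,q\le1/2$, the product inequality in the next lemma is contained in \cite[Lemma~2.8]{WF}. The proof below covers all cases.

\begin{lemma}\label{lem:sections}
Let $(p,q),(x,u),(y,v)\in\R_d$, where $p,q>0$, $x\le y$ and $v\le u$. Put
\[
 a=\bar px+py,\qquad b=qu+\bar qv .
\]
Then $(a,b)\in\R_d$. If $ab=d$, then either $(a,b)=(y,v)$ or $(x,y,u,v)=(0,1,1,0)$.
\end{lemma}

\begin{proof}
We first check the odds inequality. The function $\Delta(s,t)=\bar s\bar t-Kst$ is affine and nonincreasing in each variable on $[0,1]^2$. Hence
\[
 \Delta(a,b)=\bar pq\,\Delta(x,u)+p\bar q\,\Delta(y,v)+\bar p\bar q\,\Delta(x,v)+pq\,\Delta(y,u).
\]
The first two terms are nonnegative. Moreover, $\Delta(x,v)\ge\Delta(x,u)\ge0$ and $\bar p\bar q\ge Kpq$. Since $y\le h(v)$ and $u\le h(x)$,
\[
 \Delta(y,u)\ge\Delta\bigl(h(v),h(x)\bigr)
 =-\frac{K\Delta(x,v)}{(\bar x+Kx)(\bar v+Kv)}\ge-K\Delta(x,v).
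\]
Thus $\Delta(a,b)\ge0$.

For the product inequality, set
\[
 \sigma_0=d-xv,\qquad\sigma_1=d-xu,\qquad\sigma_2=d-yv,
\]
so that $0\le\sigma_1,\sigma_2\le\sigma_0$. For $P,Q>0$, define
\[
 \Phi(P,Q)=PQ\sigma_0+P\sigma_1+Q\sigma_2+d-yu .
\]
This function is nondecreasing in each variable. Let $\Gamma$ be the set of points $(P,Q)$ with $PQ=K$ and $\min\{P,Q\}\le1$. Apply Lemma~\ref{lem:key}, both as stated and with $(x,y)$ and $(v,u)$ exchanged. It shows that $\Phi\ge0$ on $\Gamma$, and that $\Phi$ can vanish on $\Gamma$ only if $xv=d$ or $(x,y,u,v)=(0,1,1,0)$.

Now take $P=\bar p/p$ and $Q=\bar q/q$, which are positive by Lemma~\ref{lem:region}(b). Expanding $ab$ gives
\[
 d-ab=pq\,\Phi(P,Q),
\]
and the hypothesis $(p,q)\in\R_d$ becomes
\[
 PQ\ge K,\qquad(1+P)(1+Q)\ge2(K+1).
\]
We claim that $\Phi(P,Q)$ is at least the value of $\Phi$ at some point of $\Gamma$. If $P\le1$, use the point $(P,K/P)$. If $Q\le1$, use $(K/Q,Q)$. If $Q>1$ and $P\ge K$, use $(K,1)$. In the remaining case, $1<P<K$ and $Q\ge\omega(P)$, where
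\[
 \omega(z)=\frac{2(K+1)}{1+z}-1 .
\]
Since $z\omega(z)=2K+1-z-\omega(z)$, we have
\[
 \Phi(z,\omega(z))=(2K+1)\sigma_0+d-yu-(\sigma_0-\sigma_1)z-(\sigma_0-\sigma_2)\omega(z).
\]
This is concave in $z$ because $\omega$ is convex. As $\omega(1)=K$ and $\omega(K)=1$, we obtain
\[
 \Phi(P,Q)\ge\min\{\Phi(1,K),\Phi(K,1)\},
\]
which proves the claim.

It follows that $ab\le d$, and that equality requires $xv=d$ or $(x,y,u,v)=(0,1,1,0)$. If $xv=d$, then $xu\le d$ and $yv\le d$ force $u=v$ and $x=y$, so $(a,b)=(y,v)$.
\end{proof}

\subsection{Induction on conditional measures}

For a probability measure $\lambda$ on $2^X$, let $\lambda[e]$ be the probability that the random set contains $e$. Let $\mu$ and $\nu$ be two probability measures on $2^X$. For disjoint $S,T\subseteq X$, put
\[
 \mu^{S,T}=\mu(\,\cdot\mid S\subseteq A,\ A\cap T=\emptyset),\qquad
 \nu^{S,T}=\nu(\,\cdot\mid T\subseteq B,\ B\cap S=\emptyset).
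\]
We call $(S,T)$ \textit{feasible} if both conditioning events have positive probability. The pair $(\mu,\nu)$ is \textit{$d$-admissible} if
\[
 \bigl(\mu^{S,T}[e],\nu^{S,T}[e]\bigr)\in\R_d
\]
for every feasible $(S,T)$ and every $e\notin S\cup T$.

\begin{proposition}\label{prop:criterion}
Let $(\mu,\nu)$ be $d$-admissible, and suppose that all sets in the support of $\mu$ have the same size. Let $\A,\B\subseteq2^X$ be cross-intersecting, and let $(S,T)$ be feasible. Then the numbers $a=\mu^{S,T}(\A)$ and $b=\nu^{S,T}(\B)$ satisfy $(a,b)\in\R_d$. In particular,
\[
 \mu(\A)\nu(\B)\le d .
\]
If $ab=d$, then there is an element $e\notin S\cup T$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The pair $(S\cup\{e\},T)$ is feasible, $\mu^{S\cup\{e\},T}(\A)=a$ and $\nu^{S\cup\{e\},T}(\B)=b$.
\item A set in the support of $\mu^{S,T}$ lies in $\A$ exactly when it contains $e$, and a set in the support of $\nu^{S,T}$ lies in $\B$ exactly when it contains $e$.
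\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|X\setminus(S\cup T)|$. Suppose first that $\mu^{S,T}$ is concentrated on a single set $A$, as it is when $S\cup T=X$. If $A\notin\A$, then $a=0$. Suppose that $A\in\A$. Every $e\in A\setminus S$ has $\mu^{S,T}[e]=1$, and hence $\nu^{S,T}[e]=0$ by Lemma~\ref{lem:region}(b). So every set in the support of $\nu^{S,T}$ is disjoint from $A$, which gives $b=0$. In both cases $ab=0$ and $(a,b)\in\R_d$.

Now suppose that $\mu^{S,T}$ is not a point mass. Since $|A|$ is constant under this measure,
\[
 \sum_{e\in X}\operatorname{Cov}_{\mu^{S,T}}\bigl(\mathbf 1_{A\in\A},\mathbf 1_{e\in A}\bigr)=0 .
\]
Elements with marginal $0$ or $1$ contribute nothing, and at least one element has another marginal. Thus some $e\notin S\cup T$ has nonnegative covariance and satisfies $0<\mu^{S,T}[e]<1$. Put
\[
 p=\mu^{S,T}[e],\qquad q=\nu^{S,T}[e].
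\]
Then $(p,q)\in\R_d$, so $q\le\bar p<1$. Define
\[
 x=\mu^{S,T}(\A\mid e\notin A),\qquad
 y=\mu^{S,T}(\A\mid e\in A),\qquad
 v=\nu^{S,T}(\B\mid e\notin B).
\]
The choice of $e$ gives $x\le y$, and $a=\bar px+py\le y$. The pair $(S\cup\{e\},T)$ is feasible, so $(y,v)\in\R_d$ by induction.

If $b\le v$, then $(a,b)\in\R_d$ by Lemma~\ref{lem:region}(a). Moreover, $ab=d$ forces $(a,b)=(y,v)$, which is alternative (i).

If $b>v$, then $q>0$, and $u=\nu^{S,T}(\B\mid e\in B)$ satisfies $b=qu+\bar qv$ and $u>v$. The pair $(S,T\cup\{e\})$ is feasible, so $(x,u)\in\R_d$ by induction. Lemma~\ref{lem:sections} now gives $(a,b)\in\R_d$. If $ab=d$, the same lemma gives $(x,y,u,v)=(0,1,1,0)$, which is alternative (ii).
\end{proof}

\subsection{Direct products and equality for $d<1/4$}

Uniform measures on direct products are admissible because of the following observation.

\begin{lemma}\label{lem:step}
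Let $n\ge2$, $k\ge1$ and $\ell\ge0$ be integers with $(k/n,\ell/n)\in\R_d$. Then
\[
 \Bigl(\frac{k-1}{n-1},\frac{\ell}{n-1}\Bigr)\in\R_d .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:region}(b), $k\le n-\ell$. Hence the new point lies in $[0,1]^2$, and
\[
 K(k-1)\ell\le\frac{k-1}k(n-k)(n-\ell)\le(n-k)(n-1-\ell).
\]
This is its odds inequality. If $2k\le n$, then $(k-1)n^2\le k(n-1)^2$, so the product inequality is inherited from $(k/n,\ell/n)$. If $2k>n$, then $(k-1)/(n-1)\ge1/2$, and the product inequality follows from Lemma~\ref{lem:region}(c).
\end{proof}

\begin{proposition}\label{prop:product}
Suppose that $(k_i/n_i,\ell_i/n_i)\in\R_d$ for every $i\in[m]$. Then $(\mu_{\bk},\mu_{\bl})$ is $d$-admissible. Consequently, $\mu_{\bk}(\A)\mu_{\bl}(\B)\le d$ for all cross-intersecting families $\A\subseteq\Omega(\bk)$ and $\B\subseteq\Omega(\bl)$.
\end{proposition}

\begin{proof}
Let $(S,T)$ be feasible, and let $e\in X_i\setminus(S\cup T)$. Put $s=|S\cap X_i|$ and $t=|T\cap X_i|$. Then $s\le k_i$, $t\le\ell_i$ and $s+t<n_i$. The conditional marginals of $e$ are
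\begin{equation}\label{eq:marginals}
 \Bigl(\frac{k_i-s}{n_i-s-t},\ \frac{\ell_i-t}{n_i-s-t}\Bigr).
\end{equation}
This point lies in $\R_d$, by $s$ applications of Lemma~\ref{lem:step} and $t$ applications of its mirror image. The last assertion follows from Proposition~\ref{prop:criterion}.
\end{proof}

We state the equality argument in a form that also applies in Section~\ref{sec:many}.

\begin{lemma}\label{lem:rigid}
Let $\mu=\mu_{\bk}$ with $1\le k_i\le n_i/2$ for all $i$. Let $\nu$ be a probability measure on $2^X$ under which the traces $B\cap X_1,\ldots,B\cap X_m$ are independent and satisfy $|B\cap X_i|\le n_i/2$. Assume that $(\mu,\nu)$ is $d$-admissible and has the following two properties.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=2.8em]
\item If $A\in\Omega(\bk)$, $e\in X$ and $f\notin A\cup\{e\}$, then some $B\in\supp\nu$ contains $f$ and is disjoint from $A\cup\{e\}$.
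\item If $(S,\emptyset)$ is feasible, $f\in X_i\setminus S$ and $S\cap X_i\ne\emptyset$, then $\mu^{S,\emptyset}[f]\,\nu^{S,\emptyset}[f]<d$.
\end{enumerate}
If $\A\subseteq\Omega(\bk)$ and $\B\subseteq\supp\nu$ are cross-intersecting and $\mu(\A)\nu(\B)=d$, then there is $f\in X$ such that
\[
 \A=\St_f(\bk),\qquad\B=\{B\in\supp\nu:f\in B\}.
\]
\end{lemma}

\begin{proof}
Put $a=\mu(\A)$ and $b=\nu(\B)$. Starting from $S=T=\emptyset$, apply alternative (i) of Proposition~\ref{prop:criterion} until alternative (ii) occurs. This must happen because $X$ is finite. We obtain distinct elements $e_1,\ldots,e_t,f$, with $t\ge0$. Put
\[
 S_j=\{e_1,\ldots,e_j\},\qquad\mu_j=\mu^{S_j,\emptyset},\qquad\nu_j=\nu^{S_j,\emptyset}.
\]
Then $\mu_j(\A)=a$ and $\nu_j(\B)=b$ for $0\le j\le t$, and the following statement holds for $j=t$:
\begin{equation}\label{eq:star}
 \A\cap\supp\mu_j=\{A\in\supp\mu_j:f\in A\},\qquad
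 \B\cap\supp\nu_j=\{B\in\supp\nu_j:f\in B\}.
\end{equation}
In particular, $\mu_t[f]=a$ and $\nu_t[f]=b$. By (E2), the part containing $f$ is disjoint from $S_t$. Since different parts are independent,
\begin{equation}\label{eq:constant}
 \mu_j[f]=a,\qquad\nu_j[f]=b\qquad(0\le j\le t).
\end{equation}

Assume \eqref{eq:star} for some $j\ge1$. We deduce it for $j-1$. Suppose that $A\in\A$ contains $S_{j-1}$ but not $f$. By (E1), some $B\in\supp\nu$ contains $f$ and is disjoint from $A\cup\{e_j\}$. Then $B\in\supp\nu_j$, so $B\in\B$ by \eqref{eq:star}. This contradicts cross-intersection. Thus every member of $\A\cap\supp\mu_{j-1}$ contains $f$. Since $\mu_{j-1}(\A)=\mu_{j-1}[f]$ by \eqref{eq:constant}, the first identity holds for $j-1$.

Next suppose that $B\in\B$ is disjoint from $S_{j-1}\cup\{f\}$. The set $S_{j-1}\cup\{f\}$ lies in a member of $\Omega(\bk)$, because $\mu_{j-1}[f]>0$. Since $|X_i\setminus B|\ge k_i$ for all $i$, this member can be chosen disjoint from $B$. It belongs to $\A$ by the identity just proved, which is again a contradiction. Hence every member of $\B\cap\supp\nu_{j-1}$ contains $f$, and \eqref{eq:constant} gives the second identity for $j-1$.

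The case $j=0$ of \eqref{eq:star} is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} for $d<1/4$]
By Lemma~\ref{lem:region}(c), every point $(k_i/n_i,\ell_i/n_i)$ lies in $\R_d$. The inequality therefore follows from Proposition~\ref{prop:product}.

We verify the hypotheses of Lemma~\ref{lem:rigid} for $\nu=\mu_{\bl}$. Since $d<1/4$, we have $k_i+\ell_i<n_i$ for every $i$, which gives (E1). For $t=0$ and $s\ge1$, the product of the marginals in \eqref{eq:marginals} is
\[
 \frac{k_i\ell_i}{n_i^2}\cdot\frac{1-s/k_i}{(1-s/n_i)^2}
 \le d\,\frac{1-2s/n_i}{(1-s/n_i)^2}<d ,
\]
which gives (E2). Thus an extremal pair consists of two stars with a common centre, and this centre must lie in $X_I$. Conversely, every such pair attains $d$.
\end{proof}

\subsection{The boundary case $d=1/4$}\label{sec:boundary}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:two}]
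Here $I$ is the set of indices with $k_i=\ell_i=n_i/2$. Choose $(A,B)$ uniformly among the disjoint pairs in $\Omega(\bk)\times\Omega(\bl)$. By symmetry, $A$ and $B$ are each uniformly distributed. The events $A\in\A$ and $B\in\B$ exclude each other, so
\[
 \mu_{\bk}(\A)+\mu_{\bl}(\B)\le1 .
\]
Hence the product is at most $1/4$. Equality holds precisely when both measures equal $1/2$. In that case exactly one of the two events occurs for every disjoint pair.

Assume equality. Let $A'\in\Omega(\bk)$ arise from $A\in\Omega(\bk)$ by replacing one element within a part $X_i$ with $i\notin I$. Since $k_i+1+\ell_i\le n_i$, some $B\in\Omega(\bl)$ is disjoint from both $A$ and $A'$. Therefore $A\in\A$ if and only if $A'\in\A$. Repeating such replacements shows that membership in $\A$ depends only on $A\cap X_I$. So $\A$ has the stated form, and $\mathcal H$ contains half of the possible traces. Every disjoint pair satisfies $A\cap X_I=X_I\setminus B$. Hence $B\in\B$ if and only if $X_I\setminus B\notin\mathcal H$.

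Conversely, the same identity shows that the families in (ii) are cross-intersecting, and each has measure $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

Throughout this section, $r\ge3$ and
\[
 d_i=\prod_{j=1}^r\frac{k_{ji}}{n_i},\qquad d=\max_{i\in[m]}d_i\le\frac18 .
\]

\subsection{Reduction to two measures}

Let $\mu=\mu_{\bk_1}$. Choose $B_2,\ldots,B_r$ independently, with $B_j$ uniform in $\Omega(\bk_j)$, and let $\nu$ be the law of
\[
 B=B_2\cap\cdots\cap B_r .
\]
Under $\nu$, the traces on different parts are independent and satisfy $|B\cap X_i|\le n_i/2$. Given $r$-cross-intersecting families $\A_j\subseteq\Omega(\bk_j)$, define
\[
 \B=\{A_2\cap\cdots\cap A_r:A_j\in\A_j\text{ for }2\le j\le r\}.
\]
Then $\B\subseteq\supp\nu$, the families $\A_1$ and $\B$ are cross-intersecting, and
\begin{equation}\label{eq:reduction}
 \nu(\B)\ge\prod_{j=2}^r\mu_{\bk_j}(\A_j).
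\end{equation}
The size of $B$ is not constant. This causes no difficulty, since Proposition~\ref{prop:criterion} requires constant size only for $\mu$.

\subsection{Conditional marginals of an intersection}

\begin{lemma}\label{lem:intersection}
The pair $(\mu,\nu)$ is $d$-admissible and satisfies \textup{(E1)} and \textup{(E2)}.
\end{lemma}

\begin{proof}
Let $(S,T)$ be feasible, and let $e\in X_i\setminus(S\cup T)$. Put
\[
 n=n_i,\qquad\alpha_j=\frac{k_{ji}}n,\qquad s=\frac{|S\cap X_i|}n,\qquad t=\frac{|T\cap X_i|}n,
\]
and write $p=\mu^{S,T}[e]$ and $q=\nu^{S,T}[e]$. Feasibility gives $s\le\alpha_1\le1/2$ and $t\le\alpha_j\le1/2$ for $j\ge2$. Also $s+t<1$. We have
\begin{equation}\label{eq:p}
 p=\frac{\alpha_1-s}{1-s-t}\le\alpha_1\frac{1-2s}{1-s-t}.
\end{equation}

To estimate $q$, first condition only on $T\subseteq B$. The sets $(B_j\cap X_i)\setminus T$ are then independent uniform subsets of $X_i\setminus T$, of sizes $(\alpha_j-t)n$. Hence $Z=|(B\cap X_i)\setminus T|$ has mean
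\[
 \mathbb E[Z]=(1-t)n\prod_{j=2}^r\frac{\alpha_j-t}{1-t}.
\]
Given $Z$, the set $(B\cap X_i)\setminus T$ is a uniform $Z$-element subset of $X_i\setminus T$. So the probability that it avoids $S$ is a nonincreasing function $\gamma(Z)$. By Chebyshev's association inequality, $\mathbb E[Z\gamma(Z)]\le\mathbb E[Z]\,\mathbb E[\gamma(Z)]$. Thus conditioning further on $B\cap S=\emptyset$ does not increase the mean of $Z$. After this conditioning, the $(1-s-t)n$ elements of $X_i\setminus(S\cup T)$ all have marginal $q$.

Put $\theta=(1-2t)/(1-t)\in[0,1]$. Using $\alpha_j-t\le\alpha_j(1-2t)$ and $r\ge3$, we obtain
\begin{equation}\label{eq:q}
 q\le\frac{1-t}{1-s-t}\prod_{j=2}^r\frac{\alpha_j-t}{1-t}
 \le\theta\,\frac{1-2t}{1-s-t}\,\alpha_2\cdots\alpha_r .
\end{equation}
Since $(1-s-t)^2-(1-2s)(1-2t)=(s-t)^2$, inequalities \eqref{eq:p} and \eqref{eq:q} give
\begin{equation}\label{eq:pq}
 pq\le d_i\,\theta\,\frac{(1-2s)(1-2t)}{(1-s-t)^2}\le d\theta\le d .
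\end{equation}
The middle inequality is strict when $t=0<s$. This proves (E2).

We next check the odds inequality. We have $1-2t\le2(1-s-t)$ and $\alpha_2\cdots\alpha_r\le1/4$, so \eqref{eq:q} gives $q\le1/2$. If also $p\le1/2$, then Lemma~\ref{lem:region}(c) applies. Suppose that $p>1/2$. We have
\[
 2\bar p=\frac{2(1-\alpha_1-t)}{1-s-t}\ge\frac{1-2t}{1-t}=\theta .
\]
By \eqref{eq:pq} and $p\ge\bar p$, it follows that
\[
 pq\le2d\bar p\le2d\,(pq+\bar p\bar q),
\]
which is \eqref{eq:odds}. Hence $(p,q)\in\R_d$.

Finally, let $f\in X$. Since $k_{2i}+k_{3i}\le n_i$ for all $i$, we can choose $B_2,\ldots,B_r$ all containing $f$, with $B_2\cap B_3=\{f\}$. Thus $\{f\}\in\supp\nu$, which proves (E1).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By \eqref{eq:reduction}, Lemma~\ref{lem:intersection} and Proposition~\ref{prop:criterion},
\[
 \prod_{j=1}^r\mu_{\bk_j}(\A_j)\le\mu(\A_1)\nu(\B)\le d .
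\]
Suppose that equality holds throughout. Then all the families are nonempty. By Lemma~\ref{lem:rigid}, some element $f$ belongs to every member of $\A_1$ and to every member of $\B$. The definition of $\B$ now shows that $\A_j\subseteq\St_f(\bk_j)$ for every $j$. If $f\in X_i$, the product of the measures is therefore at most $d_i$. Hence $d_i=d$, and all these inclusions are equalities. Conversely, stars with a common centre in such a part are $r$-cross-intersecting and attain $d$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

Theorems~\ref{thm:two} and~\ref{thm:many} determine the maximum and all extremal families in Problem~\ref{prob:main}. The maximum is always attained by stars with a common centre, even when none of them is a largest star of its own direct product.

For two families, Proposition~\ref{prop:product} goes beyond the range of Theorem~\ref{thm:two}. Suppose that $d<1/4$ is attained by a part in which both uniformities are at most half the size of the part. Then stars remain optimal after adding any number of parts with $(k_i/n_i,\ell_i/n_i)\in\R_d$, even if $k_i>n_i/2$ or $\ell_i>n_i/2$. For example, a part with $(n_i,k_i,\ell_i)=(5,3,1)$ may be added whenever $d\ge3/22$.

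Some restriction is necessary, and $k_i+\ell_i\le n_i$ is not enough. Take a single part with $(n,k,\ell)=(4,3,1)$, and let
\[
 \A=\bigl\{\{1,2,3\},\{1,2,4\}\bigr\},\qquad\B=\bigl\{\{1\},\{2\}\bigr\}.
\]
These families are cross-intersecting with density product $1/4$, whereas two stars give $3/16$.

For $r\ge3$, we do not claim that the constant $1/2$ in Theorem~\ref{thm:many} is best possible. With one part, the bound holds up to $(r-1)/r$ by \cite{CLL}. Our reduction to two measures does not reach that range, because the conditional marginals can then leave $\R_d$.

\begin{problem}
Let $r\ge3$. Does the inequality of Theorem~\ref{thm:many} hold whenever $1\le k_{ji}\le(r-1)n_i/r$ for all $j\in[r]$ and $i\in[m]$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CLL}
F. Chang, H. Liu and M. Liu, Upper-shadow comparisons on the slice and the Frankl--Tokushige product conjectures, arXiv:2607.21589, 2026.

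\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{FM}
T. Feder and M. Mihail, Balanced matroids, in: Proceedings of the 24th Annual ACM Symposium on Theory of Computing, 1992, 26--38.

\bibitem{Frankl}
P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct products, European J. Combin. 17 (1996) 727--730.

\bibitem{FT}
P. Frankl and N. Tokushige, On $r$-cross intersecting families of sets, Combin. Probab. Comput. 20 (2011) 749--752.

\bibitem{KXG}
X. Kong, Y. Xi and G. Ge, Multi-part cross-intersecting families, arXiv:1809.08756, 2018.

\bibitem{KSV}
M. Kwan, B. Sudakov and P. Vieira, Non-trivially intersecting multi-part families, J. Combin. Theory Ser. A 156 (2018) 44--60.

\bibitem{MT}
M. Matsumoto and N. Tokushige, The exact bound in the Erd\H{o}s--Ko--Rado theorem for cross-intersecting families, J. Combin. Theory Ser. A 52 (1989) 90--97.

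\bibitem{Moon}
A. Moon, An analogue of the Erd\H{o}s--Ko--Rado theorem for the Hamming schemes $H(n,q)$, J. Combin. Theory Ser. A 32 (1982) 386--390.

\bibitem{PT}
J. Pach and G. Tardos, Cross-intersecting families of vectors, Graphs Combin. 31 (2015) 477--495.

\bibitem{Pyber}
L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado theorem, J. Combin. Theory Ser. A 43 (1986) 85--90.

\bibitem{STT}
S. Suda, H. Tanaka and N. Tokushige, A semidefinite programming approach to a cross-intersection problem with measures, Math. Program. 166 (2017) 113--130.

\bibitem{WWZ}
J. Wang, B. Wu and H. Zhang, Non-trivial intersecting families for direct products, arXiv:2610.29044, 2026.

\bibitem{WF}
Y. Wu and L. Feng, Rigidity and stability for biased cross-intersecting families, arXiv:2607.26871, 2026.

\bibitem{YCW}
T. Yao, M. Cao and K. Wang, On Erd\H{o}s--Ko--Rado and Hilton--Milner theorems for direct products, arXiv:2608.02272, 2026.

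\bibitem{Zhang}
H. Zhang, Independent sets in direct products of vertex-transitive graphs, J. Combin. Theory Ser. B 102 (2012) 832--838.

\end{thebibliography}

\end{document}
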